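# Square-Root Amortisation of Clifford+T Simulation via Covering Codes and Parametric ZX-Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many simulation tasks ask for the value of one ZX-diagram under a large number of assignments to its boolean parameters. Parametric rewriting lets these evaluations share a single simplification, but each of them still visits every term of a stabiliser decomposition. Hence $N$ evaluations at T-count $t$ take about $N2^{\alpha t}$ operations, where the best published $\alpha$ is just below $0.39$. We show that the exponential part of the work can also be shared. We tabulate the diagram on a covering code and recover all other values from three-term linear identities. This computes any $N$ evaluations exactly and deterministically in time $\sqrt N\,(8/3)^{t/4}+N2^{t/6}$, up to polynomial factors, using exponential memory. Since $(8/3)^{1/4}<2^{0.354}$, the bound is an exponential improvement even for a single amplitude. We also obtain $N$ exact samples within the same bound, and exact marginal probabilities in time $2^{4t/7}$.

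## 1 Introduction

A Clifford+T circuit can be simulated by expanding its $t$ non-Clifford gates into $2^{\alpha t}$ stabiliser terms [1], a process that combines well with simplification in the ZX-calculus [2, 3]. For several years the best exponent was $\alpha=(\log_2 3)/4\approx0.396$, due to Qassim, Pashayan and Gosset [4]. Tang, Zhu, Bai and Wang recently brought it just below $0.39$ [5]. To our knowledge, this is the best published worst-case bound in $t$ for an exact amplitude.

Applications usually need many amplitudes of the same circuit. Sutcliffe and Kissinger [6] showed how to decompose a diagram once with its boolean parameters left free, and then evaluate the resulting expression on a GPU. They measured an average speedup factor of $78.3\pm10.2$, and the Tsim sampler [7] applies the approach to noisy circuits. The saving does not affect the exponent, however: $N$ evaluations still require $N2^{\alpha t}$ terms to be computed.

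In this paper, we reduce the total cost of $N$ arbitrary evaluations to

$$
O^*\!\left(\sqrt N\,(8/3)^{t/4}+N\,2^{t/6}\right).
$$

The first term dominates for $N\le 2^{0.374t}$. In that range the cost grows only as the square root of the number of evaluations, and the exponent in $t$ falls to $0.354$. The bound holds for every Clifford+T diagram and every choice of assignments.

The method starts from an obstruction noted in [6]: commuting a parameterised $\pi$ phase through a T-spider produces a phase outside the permitted form. We repair each such spider at the price of doubling the number of terms, and use a covering code to ensure that few spiders need repair. A second covering code lets exponentially many stabiliser terms share a table.

Several ingredients have precedents. Dense contraction across a cut of a stabiliser state underlies the rank-width simulators [8, 9]. Tracking Paulis around a dense vector is central to Clifft [10], and grouping terms by stabiliser basis is the idea of stabiliser frames [11]. Covering codes have been used to trade storage for accesses in classical partial-sum and inner-product queries [12, 13]. Our contribution is their use on the Pauli shifts of a diagram, where each corrected bit costs a factor of two, and the resulting bounds.

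## 2 Background

### 2.1 ZX-calculus

A Z-spider with phase $\theta$ denotes $|0\cdots0\rangle\langle0\cdots0|+e^{i\theta}|1\cdots1\rangle\langle1\cdots1|$. An X-spider is a Z-spider with a Hadamard on each leg. Connected Z-spiders fuse by adding their phases [2].

Let $\mathbb B=\{0,1\}$. Following [6], a diagram is *polar-parameterised* if each phase has the form $\theta+\pi\ell(p)$, where $\theta$ is fixed and $\ell(p)$ is the XOR of some bits of a parameter string $p$. It is *Clifford+T* if every $\theta$ is a multiple of $\pi/4$, and its *T-count* is the number of odd multiples. A closed diagram $D$ denotes a scalar $D(p)$. Computing this scalar for a given $p$ is an *evaluation*.

We write $\omega=e^{i\pi/4}$ and use the unnormalised state $|T\rangle=|0\rangle+\omega|1\rangle$. A *Pauli* may include a factor $i^k$, and a *stabiliser vector* is a nonzero multiple of a stabiliser state. Given single-qubit operators $\tau_j$ and a set $J$, or its indicator string, we write $\tau^J=\prod_{j\in J}\tau_j$.

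We use two standard facts [14, 15, 16].

- **(S1)** A Clifford diagram with open legs denotes zero or a stabiliser vector. In polynomial time one can decide which, find generators of the stabiliser group, find a Clifford circuit preparing the vector, and project qubits onto basis states. Scalars can be tracked exactly throughout.
- **(S2)** The support of a stabiliser vector in the computational basis is an affine subspace. Its direction consists of the X-parts of the elements of the stabiliser group.

The notation $O^*$ hides factors polynomial in the size of the input diagram. We assume random-access memory, and logarithms are to base two. Outside Appendix D, every amplitude, coefficient and table entry is a sum of at most exponentially many terms $\omega^j\sqrt2^{\,l}$ with $|l|$ polynomially bounded. It therefore has an exact representation of polynomial length in $\mathbb Z[\omega,\tfrac12]$, so our bounds count bit operations.

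### 2.2 Classical simulation

For a circuit $U$, the amplitudes $\langle p|U|0\cdots0\rangle$ are the values of one polar-parameterised diagram, obtained by closing each output with an X-spider of phase $\pi p_j$. Basis inputs and Pauli errors can be parameterised in the same way.

A marginal probability can be found by *summing* squared amplitudes over the unobserved outputs. Alternatively, *doubling* the diagram gives a cost of $O^*(2^{2\alpha t})$ [3]. Exact sampling needs no marginals, since it reduces to polynomially many amplitudes per sample [17, 18]. A faster method for repeated evaluation therefore benefits all three tasks.

### 2.3 Covering codes

A covering code is a set of bitstrings that comes close, in Hamming distance, to every bitstring. Let $H$ be the binary entropy function. We need the following standard construction, used for example in [19] and proved in Appendix A.

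**Lemma 1.** *Let $0\le\delta\le\frac12$. In time $O^*(2^{n/4})$ one can construct a map $\mathrm{dec}:\mathbb B^n\to\mathbb B^n$ that changes at most $\delta n$ bits of any string and has an image of size $O^*(2^{(1-H(\delta))n})$. The map can then be evaluated in polynomial time, and its image can be listed in polynomial time per element.*

We call the elements of the image *codewords*.

## 3 Methods

### 3.1 Reducing parameters to Paulis

We first show that Pauli shifts of a stabiliser input change the remainder of a Clifford diagram only by a Pauli and a scalar.

**Lemma 2.** *Let $\Gamma$ be a stabiliser vector on the qubits $R\sqcup S$, and let $\beta$ be a stabiliser vector on $R$. One can find a stabiliser vector $\Gamma_\beta$ on $S$ such that, for every Pauli $\sigma$ on $R\sqcup S$,*

$$
\langle\Gamma|\,\sigma\,\big(|\beta\rangle\otimes I_S\big)=\lambda\,\langle\Gamma_\beta|\,\sigma'
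$$

*for some scalar $\lambda$, possibly zero, and some Pauli $\sigma'$ on $S$. Finding $\Gamma_\beta$, and finding $\lambda$ and $\sigma'$ from $\sigma$, both take polynomial time.*

*Proof.* After a Clifford change of basis on $R$, we may assume $\beta=|0\cdots0\rangle$. The part of $\sigma$ on $R$ maps this to a multiple of a basis state $|b\rangle$. It thus suffices to treat the slices $\langle\Gamma|(|b\rangle\otimes I_S)$.

By (S2), the strings $b$ with nonzero slice form a computable affine space. Fix $b_0$ in this space and let $\langle\Gamma_\beta|$ be its slice. If $b$ lies outside the space, take $\lambda=0$. Otherwise, Gaussian elimination finds a stabiliser element $g=g_R\otimes g_S$ of $\Gamma$ with $g_R|b\rangle=i^k|b_0\rangle$. Then

$$
\langle\Gamma|\big(|b\rangle\otimes I_S\big)=\langle\Gamma|\,g\,\big(|b\rangle\otimes I_S\big)=i^k\langle\Gamma_\beta|\,g_S. \qquad\square
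$$

**Lemma 3.** *Let $D$ be a closed polar-parameterised Clifford+T diagram of T-count $t$. In polynomial time one can either establish that $D$ is identically zero or find a $t$-qubit stabiliser vector $\Gamma$ such that*

$$
D(p)=\lambda(p)\,\langle\Gamma|\,\sigma(p)\,|T\rangle^{\otimes t},
$$

*where the scalar $\lambda(p)$ and the Pauli $\sigma(p)$ are computable in polynomial time.*

*Proof.* Rewrite every X-spider as a Z-spider with Hadamards. From each spider whose fixed phase is an odd multiple of $\pi/4$, unfuse a one-legged spider $|T\rangle$. From each parameterised spider, unfuse a one-legged spider $Z^{\ell(p)}(|0\rangle+|1\rangle)$.

What remains is a Clifford diagram with no parameters. If it is zero, so is $D$. Otherwise apply Lemma 2, taking $\beta$ to be the product of the states $|0\rangle+|1\rangle$. $\square$

### 3.2 Tabulating a diagram

Throughout this subsection, fix a stabiliser vector $\Gamma$ on $s$ qubits with stabiliser group $\mathcal S$, and define

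$$
F(\sigma)=\langle\Gamma|\,\sigma\,|T\rangle^{\otimes s}.
$$

Write $\sigma\sim\sigma'$ if $\sigma'=i^kg\sigma$ for some $g\in\mathcal S$. In that case $F(\sigma')=i^kF(\sigma)$, and $k$ can be found in polynomial time. The equivalence classes form an $s$-dimensional vector space $E$ over $\mathbb F_2$, so a complete table of $F$ has $2^s$ entries. Our aim is to store exponentially fewer.

Applying $X$ to $|T\rangle$ turns its phase into $-\pi/4$, which is the obstruction of [6, Lemma 1]. The next lemma exchanges such a shift for two terms.

**Lemma 4.** *For distinct $\rho,\tau\in\{X,Y,Z\}$ there are constants $\kappa,\kappa'$ of the form $\omega^j\sqrt2^{\,l}$ such that*

$$
\tau|T\rangle=\kappa|T\rangle+\kappa'\rho|T\rangle .
$$

*Proof.* All six cases are rearrangements of the following identities, each checked on its two components:

$$
\sqrt2\,X|T\rangle=|T\rangle+iZ|T\rangle,\qquad
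\sqrt2\,Y|T\rangle=|T\rangle-iZ|T\rangle,\qquad
\sqrt2\,|T\rangle=X|T\rangle+Y|T\rangle. \qquad\square
$$

Suppose that, for every $j$ in a set $J$, we choose distinct $\rho_j,\tau_j\in\{X,Y,Z\}$ on qubit $j$. Applying Lemma 4 on each of these qubits gives, for any Pauli $\sigma$,

$$
F(\sigma\tau^J)=\sum_{K\subseteq J}c_K\,F(\sigma\rho^K), \tag{1}
$$

with explicit coefficients $c_K$.

Next we choose coordinates on $E$. For a highly entangled $\Gamma$, every Pauli can be pushed onto half of the qubits. The following lemma also covers the cases where this fails.

**Lemma 5.** *In polynomial time one can find a partition of the qubits into $A$ and $B$ with $a=|A|\le s/2$, a set $B'\subseteq B$ of size $s-2a$, and distinct $\rho_j,\tau_j\in\{X,Y,Z\}$ on each qubit $j\in B$, such that:*

1. *for every $j\in B$, the group $\mathcal S$ contains $Q_j\otimes\rho_j$ for some Hermitian Pauli $Q_j$ on $A$;*
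2. *every Pauli is equivalent to $\tau^yX^xZ^z$ for unique, efficiently computable $y\in\mathbb B^{B'}$ and $x,z\in\mathbb B^A$.*

*Proof.* Greedily choose a maximal set $A$ that does not contain the support of any non-identity element of $\mathcal S$. Each test is a Gaussian elimination. The $4^a$ Paulis $X^xZ^z$ on $A$ are pairwise inequivalent, so their classes form a subspace $W\subseteq E$ of dimension $2a\le s$.

Let $j\notin A$. By maximality, some non-identity element of $\mathcal S$ is supported in $A\cup\{j\}$, and it must act nontrivially on $j$. This defines $\rho_j$ and $Q_j$ and proves the first claim. Let $\tau_j$ be either of the other two Paulis on $j$.

The space $E$ is spanned by $W$ and the classes of the $\rho_j$ and $\tau_j$. Since $\rho_j\sim Q_j$, the classes of the $\rho_j$ already lie in $W$. The $\tau_j$ therefore span $E/W$, which has dimension $s-2a$. Let $B'$ index a basis among them. The second claim follows by linear algebra. $\square$

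The values of $F$ for fixed $y,x$ and all $z$ form a *row*. A row can be computed in essentially the time needed to write it down.

**Lemma 6.** *For fixed $y$ and $x$, all $2^a$ values $F(\tau^yX^xZ^z)$ can be computed in time $O^*(2^a)$.*

*Proof.* For $v\in\mathbb B^B$, let $|e_v\rangle=\tau^v|e_0\rangle$, where $|e_0\rangle$ is the normalised joint $+1$ eigenvector of the $\rho_j$. These vectors form an orthonormal product basis with $\rho_j|e_v\rangle=(-1)^{v_j}|e_v\rangle$. Define $\langle\Gamma_v|=\langle\Gamma|(I_A\otimes|e_v\rangle)$. By Lemma 5(1),

$$
\langle\Gamma_v|=(-1)^{v_j}\langle\Gamma_v|\,Q_j\qquad(j\in B).
$$

Nonzero slices with different $v$ have different eigenvalues for some Hermitian $Q_j$, so they are orthogonal. Hence at most $2^a$ slices are nonzero. By (S2), applied after a local Clifford change of basis, their indices form an affine space that we can list.

By Lemma 2, each nonzero slice is a multiple of a Pauli shift of one fixed stabiliser vector. Write that vector as a multiple of $\langle0\cdots0|C$ for a Clifford circuit $C$ on $A$. Commuting the Pauli through $C$ gives $\langle\Gamma_v|=\lambda_v\langle b_v|C$, with $\lambda_v$ and the basis string $b_v$ computable in polynomial time.

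Now expand $\tau^y|T\rangle^{\otimes B}=\sum_v\varphi_v|e_v\rangle$, where each $\varphi_v$ is a product of single-qubit overlaps. Then

$$
\langle h|:=\langle\Gamma|\big(X^x\otimes\tau^y|T\rangle^{\otimes B}\big)
=\Big(\sum_v\varphi_v\lambda_v\langle b_v|\Big)\,C\,X^x .
$$

We accumulate the at most $2^a$ nonzero terms in a dense array, then apply $C$ and $X^x$ gate by gate. Finally,

$$
F(\tau^yX^xZ^z)=\sum_{u\in\mathbb B^A}(-1)^{z\cdot u}\,\omega^{|u|}\langle h|u\rangle ,
$$

so one fast Walsh–Hadamard transform gives the whole row. Every step takes time $O^*(2^a)$. $\square$

We store only the rows indexed by codewords and reach the others through Equation (1).

**Lemma 7.** *Let $0\le\delta\le\frac12$. After preprocessing in time $O^*(2^{(1-H(\delta)/2)s})$, any value $F(\sigma)$ can be computed in time $O^*(2^{\delta s/2})$.*

*Proof.* Put $m=\lceil s/2\rceil$. Choose $B''\subseteq B'$ of size $m-a$, which is possible because $a\le\lfloor s/2\rfloor$. Let $\mathrm{dec}_A$ be the map of Lemma 1 on $\mathbb B^A$. Let $\mathrm{dec}_B$ act on $\mathbb B^{B'}$ by applying Lemma 1 to the coordinates in $B''$ and leaving the others unchanged.

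*Preprocessing.* Store the row of every pair $(y,x)$ with $y$ in the image of $\mathrm{dec}_B$ and $x$ in the image of $\mathrm{dec}_A$. By Lemma 6, the time required is, up to polynomial factors,

$$
2^{\,s-2a-H(\delta)(m-a)}\cdot2^{\,a-H(\delta)a}\cdot2^a=2^{\,s-H(\delta)m}\le2^{(1-H(\delta)/2)s}.
$$

This bound is at least $2^{s/2}$, so it also covers the construction of the codes.

*Evaluation.* By Lemma 5(2), we may assume $\sigma=\tau^yX^xZ^z$. We proceed in two stages.

1. Let $y'=\mathrm{dec}_B(y)$, and let $J$ be the set where $y$ and $y'$ differ. Then $\sigma=\tau^{y'}X^xZ^z\tau^J$. Equation (1) expresses $F(\sigma)$ through the $2^{|J|}$ values $F(\tau^{y'}X^xZ^z\rho^K)$ with $K\subseteq J$. Since $\rho_j\sim Q_j$, each of these equals $F(\tau^{y'}X^{x_K}Z^{z_K})$ up to a known phase, for some $x_K,z_K\in\mathbb B^A$. In particular, all of them have the same $y'$.

2. For each $K$ separately, let $x'=\mathrm{dec}_A(x_K)$, and let $J'$ be the set where $x_K$ and $x'$ differ. Then $\tau^{y'}X^{x_K}Z^{z_K}=\pm\,\tau^{y'}X^{x'}Z^{z_K}X^{J'}$. Apply Equation (1) on $J'$, exchanging $X$ for $Z$. This gives $2^{|J'|}$ values $F(\tau^{y'}X^{x'}Z^{z_K}Z^{K'})$ with $K'\subseteq J'$, all of which lie in the stored row $(y',x')$.

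We have $|J|\le\delta(m-a)$ and $|J'|\le\delta a$. The evaluation thus makes at most $2^{\delta m}$ lookups, with polynomial work for each. $\square$

### 3.3 Sharing tables between stabiliser terms

The table of Lemma 7 is too large when only a few evaluations are wanted, so we first remove some T-spiders by stabiliser decomposition. By Lemma 2, terms that are Pauli shifts of one another can use the same table. We therefore want a decomposition that has few terms and also few distinct terms up to Pauli shifts.

Define $|\beta_0\rangle=|00\rangle+|11\rangle$ and $|\beta_1\rangle=|00\rangle+i|11\rangle$. For $c\in\mathbb B^d$, let $|\beta_c\rangle=\bigotimes_j|\beta_{c_j}\rangle$.

**Lemma 8.** *Let $0\le\delta\le\frac12$. The state $|T\rangle^{\otimes2d}$ is a sum of at most $2^{(1+\delta)d}$ terms $\mu\,\sigma|\beta_c\rangle$, where $\mu$ is a scalar, $\sigma$ is a Pauli, and $c$ is one of the $O^*(2^{(1-H(\delta))d})$ codewords of Lemma 1. Once the code is constructed, the terms can be listed in polynomial time each.*

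*Proof.* Let $X$ and $Z$ act on the first qubit of a pair. The two-term decomposition of a pair of T-states [1] reads

$$
|T\rangle^{\otimes2}=|\beta_1\rangle+\omega X|\beta_0\rangle .
$$

Writing $\bar u$ for the complement of $u$, its $d$-th tensor power is

$$
|T\rangle^{\otimes2d}=\sum_{u\in\mathbb B^d}\omega^{\,d-|u|}\,X^{\bar u}|\beta_u\rangle. \tag{2}
$$

Each of $\beta_0$ and $\beta_1$ is a combination of two Pauli shifts of the other:

$$
|\beta_1\rangle=\tfrac{1+i}2|\beta_0\rangle+\tfrac{1-i}2Z|\beta_0\rangle,\qquad
|\beta_0\rangle=\tfrac{1-i}2|\beta_1\rangle+\tfrac{1+i}2Z|\beta_1\rangle .
$$

For each $u$, set $c=\mathrm{dec}(u)$ and apply these identities on the at most $\delta d$ pairs where $u$ and $c$ differ. This replaces the term indexed by $u$ in Equation (2) with at most $2^{\delta d}$ multiples of Pauli shifts of $|\beta_c\rangle$. $\square$

## 4 Results

Combining the two constructions gives a trade-off between preprocessing and evaluation.

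**Theorem 1.** *Let $D$ be a closed polar-parameterised Clifford+T diagram of T-count $t$. Let $0\le\delta\le\frac12$, and let $d$ be an integer with $0\le d\le t/4$. Put*

$$
P=2^{(1-H(\delta)/2)\,t-d},\qquad Q=2^{\delta t/2+d}.
$$

*After deterministic preprocessing in time and memory $O^*(P)$, any value $D(p)$ can be computed exactly and deterministically in time $O^*(Q)$.*

*Proof.* By Lemma 3, it suffices to evaluate $\langle\Gamma|\sigma|T\rangle^{\otimes t}$ for a fixed $\Gamma$ and an arbitrary Pauli $\sigma$. Let $R$ consist of the first $2d$ qubits, and put $s=t-2d$.

Construct the code of Lemma 8. This takes time $O^*(2^{d/4})$, which is within the bound because $P\ge2^{t/4}$. For every codeword $c$, use Lemma 2 to find the $s$-qubit vector $\Gamma_{\beta_c}$, and build its table by Lemma 7. Up to polynomial factors, the total cost is

$$
2^{(1-H(\delta))d}\cdot2^{(1-H(\delta)/2)(t-2d)}=P .
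$$

To evaluate, expand the T-states on $R$ by Lemma 8. By Lemma 2, a term with codeword $c$ contributes a known multiple of $\langle\Gamma_{\beta_c}|\sigma'|T\rangle^{\otimes s}$ for a known Pauli $\sigma'$. Lemma 7 supplies this value from the table for $c$. Up to polynomial factors, the total cost is

$$
2^{(1+\delta)d}\cdot2^{\delta(t-2d)/2}=Q. \qquad\square
$$

The product $PQ$ does not depend on $d$, and it is smallest at $\delta=\frac13$. Balancing $P$ against $NQ$ gives the main result.

**Theorem 2.** *Any $N\ge1$ evaluations of a closed polar-parameterised Clifford+T diagram of T-count $t$ can be computed exactly and deterministically in time*

$$
O^*\!\left(\sqrt N\,(8/3)^{t/4}+N\,2^{t/6}\right).
$$

*Each assignment may be chosen after seeing the earlier results. In particular, one amplitude of a Clifford+T circuit can be computed in time $O^*(2^{0.354t})$.*

*Proof.* Take $\delta=\frac13$, so that $H(\delta)=\log3-\frac23$. Then

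$$
PQ=2^{(3-\log3)t/2}=(8/3)^{t/2},\qquad P/Q=2^{\eta t-2d},
$$

where $\eta=\frac76-\frac12\log3=0.3741\ldots$

If $N\le2^{\eta t}$, choose $d=\lfloor(\eta t-\log N)/2\rfloor$, which lies between $0$ and $t/4$. Both $P$ and $NQ$ are then within a factor of two of $\sqrt{NPQ}=\sqrt N(8/3)^{t/4}$.

If $N>2^{\eta t}$, choose $d=0$. Then $P\le NQ=N2^{t/6}$.

In both cases the preprocessing does not depend on the assignments. $\square$

For $N>2^{\eta t}$ it pays to decrease $\delta$. Table 1 compares the resulting costs with the method of [6] when that method is given the exponent of [5].

| $\nu$, where $N=2^{\nu t}$ | $0$ | $0.1$ | $0.3$ | $0.5$ | $0.7$ |
|---|---|---|---|---|---|
| Stabiliser decomposition, $\alpha=0.39$ | $0.39$ | $0.49$ | $0.69$ | $0.89$ | $1$ |
| Theorem 1 | $0.354$ | $0.404$ | $0.504$ | $0.614$ | $0.755$ |
| Choice of $\delta$ | $1/3$ | $1/3$ | $1/3$ | $0.227$ | $0.107$ |

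*Table 1: Exponents $e$ for which the total time is $O^*(2^{et})$, calculated from the stated bounds and rounded up. The first row of costs is capped at $1$, since a complete table can be built in time $O^*(2^t)$. The last two columns use $d=0$.*

The two applications considered in [6] improve accordingly. The proofs are in Appendices B and C.

**Corollary 1.** *Any marginal probability of a Clifford+T circuit of T-count $t$ can be computed exactly and deterministically in time $O^*(2^{4t/7})$.*

Here $4/7<0.572$, whereas doubling with $\alpha=0.39$ gives the exponent $0.78$.

**Corollary 2.** *One can draw $N$ independent, exactly distributed samples from a Clifford+T circuit of T-count $t$ in expected time $O^*(\sqrt N(8/3)^{t/4}+N2^{t/6})$. The same holds in the presence of efficiently samplable Pauli noise.*

The approximate sampler of [15] costs about $2^{0.228t}$ per sample. Corollary 2 therefore has a smaller exponent than repeated use of that sampler once $N\ge2^{0.26t}$.

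Finally, the tables do not depend on the phase being $\pi/4$. For arbitrary, unrelated phases, Kuyanov and Kissinger [8] compute one amplitude in $O^*(2^{t/2})$ operations. Appendix D proves the following.

**Theorem 3.** *Let $D$ be a closed polar-parameterised diagram with $t$ non-Clifford spiders of arbitrary phases, and count complex arithmetic operations at unit cost.*

1. *After preprocessing in time $O^*(2^{t/2})$, each evaluation takes time $O^*(2^{t/4})$.*
2. *Any $N\le2^{0.31t}$ evaluations take total time $O^*\big((N2^t)^{0.392}\big)$.*

## 5 Conclusions and Future Directions

The values of a parametric diagram satisfy short linear relations, and these allow evaluations to share most of their exponential cost. Using them, we replaced the $N2^{\alpha t}$ work of parametric stabiliser decomposition with $\sqrt N(8/3)^{t/4}+N2^{t/6}$. This is exponentially smaller for every $N$ at the best published value of $\alpha$.

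The gain relies on exponential memory. The parametric scalar of [6] is also exponentially large, but the single-amplitude algorithm of [5] runs in polynomial space, and our results give no new bound on stabiliser rank. Our bounds are asymptotic. We have not implemented the method or optimised its polynomial factors, so we make no claim about the T-count at which it would overtake existing software.

Two refinements seem worth pursuing. An evaluation consists of bit operations, table lookups and a final sum, so it may suit a GPU implementation with short explicit codes. Also, Lemma 8 starts from the simplest decomposition of two T-states. Decompositions designed to keep their terms close to a few stabiliser bases might lower the constant $8/3$.

## A Constructing the codes

*Proof of Lemma 1.* Divide the coordinates into at most twelve nonempty blocks, each of length at most $\lceil n/12\rceil$. In a block of length $\ell$, a Hamming ball of radius $\lfloor\delta\ell\rfloor$ has size $V\ge2^{H(\delta)\ell}/\mathrm{poly}(\ell)$.

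Repeatedly select the ball that covers the most uncovered strings. Every string lies in exactly $V$ of the $2^\ell$ balls, so each round covers at least a fraction $V/2^\ell$ of those remaining. After $\lceil\ell2^\ell/V\rceil$ rounds, at most $2^\ell e^{-\ell}<1$ strings remain, so all are covered. Record a covering centre for each string.

There are at most $2^\ell$ rounds, each taking time $O^*(4^\ell)$. The construction therefore takes time $O^*(8^\ell)=O^*(2^{n/4})$.

Let $\mathrm{dec}$ apply these lookups block by block. It changes at most $\delta n$ bits. Its image is the product of the images on the blocks, and so has size $O^*(2^{(1-H(\delta))n})$. $\square$

## B Marginal probabilities

*Proof of Corollary 1.* We use the reduction to a stabiliser projector from [20, 21]. Implement each T gate by a CNOT onto an ancilla $|T\rangle$, followed by postselection of that ancilla on $\langle0|$. For a circuit on $n$ qubits, the marginal becomes the expectation of a stabiliser projector $\Pi'$ in the vector $|0^n\rangle|T\rangle^{\otimes t}$.

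Write $\Pi'$ as the average of its stabiliser group. Only the subgroup that is diagonal on the first $n$ qubits contributes to $\langle0^n|\Pi'|0^n\rangle$. This operator is therefore zero or a positive multiple of a $t$-qubit stabiliser projector $\Pi$, and Gaussian elimination finds both $\Pi$ and the multiple. It remains to compute $M=\langle T|^{\otimes t}\Pi|T\rangle^{\otimes t}$. Let $\Pi$ have rank $2^r$.

If $r\ge3t/7$, the stabiliser group of $\Pi$ has $2^{t-r}\le2^{4t/7}$ elements. The expectation of each is a product of single-qubit expectations, so we average them directly.

If $r<3t/7$, write $\Pi=C\big(|0\rangle\langle0|^{\otimes(t-r)}\otimes I\big)C^\dagger$ for a Clifford circuit $C$. Then

$$
M=\sum_{b\in\mathbb B^r}\Big|\langle0^{t-r},b|\,C^\dagger\,|T\rangle^{\otimes t}\Big|^2 ,
$$

which requires $2^r$ evaluations of one diagram of T-count $t$. Apply Theorem 1 with $\delta=2/7$ and $d=0$. Since $H(2/7)=0.863\ldots>6/7$, we have $P\le2^{4t/7}$. Also $2^rQ\le2^{3t/7+t/7}=2^{4t/7}$. $\square$

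The same case distinction with ordinary stabiliser decomposition in place of Theorem 1 gives only the exponent $(1+\alpha)/2\approx0.695$.

## C Repeated weak simulation

*Proof of Corollary 2.* Write the circuit over the Hadamard, $S$, $T$ and CNOT gates. The gate-by-gate sampler [17] maintains a bitstring, initially zero, that is distributed as the output of the gates processed so far.

A gate that permutes basis states up to phases updates the string deterministically. At a Hadamard, the sampler redraws the affected bit. The two candidate strings are weighted by their squared amplitudes in the circuit up to and including that Hadamard.

Run $N$ copies of this sampler together. At each Hadamard, they need $2N$ evaluations of one polar-parameterised diagram of T-count at most $t$. Theorem 2 supplies these within the claimed bound, and the number of Hadamards contributes only a polynomial factor.

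The resampling probabilities lie in $\mathbb Q(\sqrt2)$ and are known exactly. Each can be realised in expected polynomial time by comparing it with a uniform random number whose bits are generated as needed. Using fresh random bits for each copy makes the samples independent.

For Pauli noise, add parameterised Z- and X-spiders at every error location. Draw an error pattern for each copy in advance, and include it in that copy's assignments. The T-count is unchanged, and the same tables serve all error patterns. $\square$

## D Arbitrary phases

*Proof of Theorem 3.* Unfusing the non-Clifford phases gives states $|\psi_j\rangle=|0\rangle+e^{i\theta_j}|1\rangle$, where no $\theta_j$ is a multiple of $\pi/2$. Lemma 3 holds with $\bigotimes_j|\psi_j\rangle$ in place of $|T\rangle^{\otimes t}$.

No $\psi_j$ is an eigenvector of $X$, $Y$ or $Z$. For each such Pauli $\rho$, the vectors $\psi_j$ and $\rho\psi_j$ therefore form a basis of $\mathbb C^2$. This gives Lemma 4 with complex coefficients. Lemma 5 does not involve the states, and Lemma 6 uses only their product structure, with $\omega^{|u|}$ replaced by $e^{i\sum_j\theta_ju_j}$. Hence Lemma 7 holds as stated. Taking $s=t$ and $\delta=\frac12$ proves the first claim.

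For the second claim, expand $t-s$ of the states in the computational basis. All $2^{t-s}$ terms are multiples of Pauli shifts of $|0\cdots0\rangle$, so by Lemma 2 they share one table on the remaining $s$ qubits.

Take $\delta=\frac25$, for which $1-H(\delta)/2<0.5146$. The total time is

$$
O^*\!\left(2^{0.5146\,s}+N\,2^{\,t-0.8\,s}\right).
$$

Choose $s=\lceil(t+\log N)/1.3146\rceil$, which is at most $t$ when $N\le2^{0.31t}$. Both terms are then $O\big((N2^t)^{0.5146/1.3146}\big)$, and $0.5146/1.3146<0.392$. $\square$
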